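\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spreading speeds of random and nonautonomous Fisher-KPP equations. A short proof by the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the theorems of Salako and Shen on the random Fisher-KPP equation
$$
u_t=u_{xx}+a(\theta_t\omega)u(1-u),\quad x\in\R,
\eqno(1)
$$
and its nonautonomous counterpart. These theorems identify the spreading speed interval of (1) as $[2\sqrt{\underline a},2\sqrt{\bar a}]$ and the take-over speed as $2\sqrt{\hat a}$, where $\underline a$, $\bar a$ and $\hat a$ are the least mean, the greatest mean and the mean of $a$. The growth rate may be unbounded and may have infimum zero. We cut the time interval into a fixed number of equal blocks. On each block, we bound the solution from below by a solution of the logistic equation times a solution of the heat equation. The resulting lemma, together with the usual linear upper bound, gives all three speeds. Only the comparison principle and Birkhoff's ergodic theorem are quoted. The proof also shows that the take-over property holds whenever $\hat a<\infty$.
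\end{abstract}

\section{Introduction and statements of the main results}

The subject of this paper is the spreading of nonnegative solutions of the random Fisher-KPP equation
\begin{equation}\label{random-eq}
u_t=u_{xx}+a(\theta_t\omega)u(1-u),\quad x\in\R,
\end{equation}
and of the nonautonomous equation
\begin{equation}\label{b-eq}
u_t=u_{xx}+b(t)u(1-u),\quad x\in\R.
\end{equation}
Here $(\Omega,\mathcal F,\PP,\{\theta_t\}_{t\in\R})$ is an ergodic metric dynamical system and $a:\Omega\to(0,\infty)$ is measurable. The function $b:\R\to(0,\infty)$ and all the sample paths $a^\omega(t)=a(\theta_t\omega)$ are locally H\"older continuous. In population dynamics, $u$ is the density of a species whose growth rate changes with time.

The case $b\equiv1$ goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. There the state $1$ invades the state $0$ at speed $2$; see \cite{KPP} for the step initial function and Aronson and Weinberger \cite{ArWe} for general ones. When $b$ lies between two positive constants, Berestycki and Nadin \cite{BeNa} and Nadin and Rossi \cite[Proposition 2.6]{NaRo} bounded the speed of invasion in terms of averages of $b$. Salako and Shen \cite{SaSh} removed the pointwise bounds on the growth rate, determined the spreading speed interval exactly, and found the almost sure take-over speed of \eqref{random-eq}. Our aim is to derive their theorems from one elementary estimate.

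We now fix the notation and state the results. For bounded $u_0\ge0$, write $u(t,x;u_0,b)$ for the solution of \eqref{b-eq} with initial function $u_0$, and put $u(t,x;u_0,\omega)=u(t,x;u_0,a^\omega)$. Let $\sigma_sb=b(s+\cdot)$ and
$$
\av{b}_{s,T}=\frac1T\int_s^{s+T}b(\tau)d\tau,\qquad
\underline b=\liminf_{T\to\infty}\inf_{s\in\R}\av{b}_{s,T},\qquad
\bar b=\limsup_{T\to\infty}\sup_{s\in\R}\av{b}_{s,T}.
$$
The last two quantities are the {\it least mean} and the {\it greatest mean} of $b$. Let $\hat a=\int_\Omega a\,d\PP\in(0,\infty]$. By Lemma \ref{ergodic-lm}, there are constants $\underline a\le\hat a\le\bar a$ in $[0,\infty]$ such that
\begin{equation}\label{omega-0}
\Omega_0=\big\{\omega\,\big|\ \underline{a^\omega}=\underline a,\ \ \overline{a^\omega}=\bar a,\ \ \lim_{t\to\infty}\av{a^\omega}_{0,t}=\hat a\big\}
\end{equation}
has probability one. This set contains the set called $\Omega_0$ in \cite{SaSh}. The hypothesis used there is the following.

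\medskip
\noindent{\bf (H1)} $0<\underline a\le\bar a<\infty$.
\medskip

Let $X^+$ be the set of bounded, uniformly continuous, nonnegative functions on $\R$. The first theorem concerns the equilibrium $u\equiv1$.

\begin{tm}\label{stability-tm}
Let $u_0\in X^+$ with $\inf u_0>0$. Put $\eta_-=\min\{1,\inf u_0\}$, $\eta_+=\max\{1,\sup u_0\}$ and $M(u_0)=\eta_+\max\{\eta_-^{-1}-1,\,1-\eta_+^{-1}\}$. Then
\begin{equation}\label{stability-eq}
\|u(t,\cdot;u_0,\omega)-1\|_\infty\le M(u_0)e^{-\int_0^ta(\theta_\tau\omega)d\tau}\quad\forall\, t\ge0,\ \omega\in\Omega.
\end{equation}
The equilibrium $u\equiv1$ is asymptotically stable if and only if $\int_0^\infty a(\theta_\tau\omega)d\tau=\infty$. If $\omega\in\Omega_0$ and $0<\tilde a<\underline a$, there is $M>0$ such that $\|u(t,\cdot;u_0,\theta_s\omega)-1\|_\infty\le Me^{-\tilde at}$ for all $t\ge0$ and $s\in\R$.
\end{tm}

The spreading speeds are defined for compactly supported and for front-like initial functions, that is, for the classes
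\begin{align*}
X_c^+&=\{u_0\in X^+\,|\ u_0\not\equiv0,\ u_0\text{ has compact support}\},\\
\tilde X_c^+&=\{u_0\in X^+\,|\ \liminf_{x\to-\infty}u_0(x)>0,\ u_0(x)=0\text{ for all large }x\}.
\end{align*}

\begin{defin}
Let $C_{\sup}(\omega)$ be the set of $c>0$ such that
$$
\lim_{t\to\infty}\ \sup_{s\in\R,\,|x|\ge ct}u(t,x;u_0,\theta_s\omega)=0\quad\forall\,u_0\in X_c^+,
$$
and let $C_{\inf}(\omega)$ be the set of $c>0$ such that
$$
\lim_{t\to\infty}\ \sup_{s\in\R,\,|x|\le ct}|u(t,x;u_0,\theta_s\omega)-1|=0\quad\forall\,u_0\in X_c^+.
$$
The {\rm spreading speed interval} has the end points $c^*_{\inf}(\omega)=\sup C_{\inf}(\omega)$ and $c^*_{\sup}(\omega)=\inf C_{\sup}(\omega)$. Replacing $|x|$ by $x$ and $X_c^+$ by $\tilde X_c^+$ defines $\tilde c^*_{\inf}(\omega)$ and $\tilde c^*_{\sup}(\omega)$.
\end{defin}

\begin{tm}\label{compact-tm}
Under {\bf (H1)}, $c^*_{\sup}(\omega)=2\sqrt{\bar a}$ and $c^*_{\inf}(\omega)=2\sqrt{\underline a}$ for every $\omega\in\Omega_0$.
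\end{tm}

\begin{tm}\label{front-tm}
Under {\bf (H1)}, $\tilde c^*_{\sup}(\omega)=2\sqrt{\bar a}$ and $\tilde c^*_{\inf}(\omega)=2\sqrt{\underline a}$ for every $\omega\in\Omega_0$.
\end{tm}

The next theorem is the take-over property. Let $u_0^*=\one_{(-\infty,0]}$.

\begin{tm}\label{take-over-tm}
Assume that $\hat a<\infty$, which is the case under {\bf (H1)}. Let $\omega\in\Omega_0$.
\begin{itemize}
\item[(i)] If $x(t,\omega)$ satisfies $u(t,x(t,\omega);u_0^*,\omega)=\frac12$, then $x(t,\omega)/t\to2\sqrt{\hat a}$ as $t\to\infty$.
\item[(ii)] For every $u_0\in\tilde X_c^+\cup\{u_0^*\}$ and every $h>0$,
$$
\lim_{t\to\infty}\ \sup_{x\ge(2\sqrt{\hat a}+h)t}u(t,x;u_0,\omega)=0,\qquad
\lim_{t\to\infty}\ \sup_{x\le(2\sqrt{\hat a}-h)t}|u(t,x;u_0,\omega)-1|=0.
$$
\end{itemize}
\end{tm}

For \eqref{b-eq}, the hypothesis and the result are as follows.

\medskip
\noindent{\bf (H2)} $0<\underline b\le\bar b<\infty$.

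\begin{tm}\label{nonautonomous-tm}
Under {\bf (H2)}, every $u_0\in X_c^+$ satisfies
\begin{align*}
&\lim_{t\to\infty}\ \sup_{s\in\R,\,|x|\le ct}|u(t,x;u_0,\sigma_sb)-1|=0\quad\text{if }0<c<2\sqrt{\underline b},\\
&\lim_{t\to\infty}\ \sup_{s\in\R,\,|x|\ge ct}u(t,x;u_0,\sigma_sb)=0\quad\text{if }c>2\sqrt{\bar b}.
\end{align*}
\end{tm}

Three remarks relate these theorems and their proofs to earlier work.

First, Theorems \ref{stability-tm}--\ref{nonautonomous-tm} are due to Salako and Shen and carry the same numbers in \cite{SaSh}. Theorem \ref{take-over-tm} is proved there under {\bf (H1)}, and the case in which only $\hat a<\infty$ is assumed is left for future work. Here that case needs no additional argument. Remark \ref{no-H1-rk} shows that {\bf (H1)} can be dropped from Theorems \ref{compact-tm} and \ref{front-tm} as well.

Second, the simplification is in the lower bounds, for which \cite{SaSh} has a separate argument at each speed. At $2\sqrt{\underline a}$, it uses the bounded corrector for the least mean from \cite[Lemma 3.2]{NaRo}, the spreading theorem of \cite{ArWe}, and a limiting argument that turns positivity into convergence to $1$. At $2\sqrt{\bar a}$, it uses a Dirichlet eigenfunction in a moving frame. At $2\sqrt{\hat a}$, it also uses front-like subsolutions, a zero number argument to bound the width of the interface, and the subadditive ergodic theorem. Correctors, moving compactly supported subsolutions and a separate convergence step are also the tools of recent work on related equations, such as \cite{JiZh}. Lemma \ref{lower-lm} below replaces all of these, and it does not rely on the autonomous case.

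Third, the ingredients of that lemma have a history. Subsolutions formed by multiplying a solution of a linear equation by a time dependent amplitude appear in Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. The one in Lemma \ref{comparison-lm}(2) is essentially that of Henderson \cite[Section 3.2]{Hen}. Iteration of a lower bound over time steps is used by Weinberger \cite{Wei} and, with kernel estimates, by Cabr\'e and Roquejoffre \cite[Section 3]{CaRo}. The recovery of an exponentially small loss within a small fraction of the elapsed time is used by Zlato\v s \cite[Section 2]{Zla}. What we add is to fix the {\it number} of steps and let their length grow with $t$. The growth rate then enters only through finitely many long averages, and convergence to $1$ comes out of the iteration itself. The upper bounds, Lemma \ref{ergodic-lm} and the proof of Theorem \ref{stability-tm} are standard and agree in substance with \cite{SaSh}.

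Section 2 contains the basic estimates. Theorem \ref{stability-tm} is proved in section 3, Theorems \ref{compact-tm}, \ref{front-tm} and \ref{nonautonomous-tm} in section 4, and Theorem \ref{take-over-tm} in section 5.

\section{Preliminary lemmas}

In this section, we prove one upper and one lower spreading estimate for \eqref{b-eq}. We begin with the only probabilistic fact that is needed.

\begin{lem}\label{ergodic-lm}
There are constants $\underline a\le\hat a\le\bar a$ in $[0,\infty]$ for which the set \eqref{omega-0} has probability one.
\end{lem}

\begin{proof}
The least and greatest means of $a^\omega$ are measurable in $\omega$, since $s$ and $T$ may be restricted to rational values. They are invariant under $\theta_t$, and hence almost surely equal to constants $\underline a$ and $\bar a$. By Birkhoff's theorem, $\frac1t\int_0^tf(\theta_\tau\omega)d\tau\to\int_\Omega f\,d\PP$ almost surely for each $f\in L^1(\Omega)$. Take $f=a$ if $\hat a<\infty$. Otherwise take $f=\min\{a,n\}$ and let $n\to\infty$. In both cases $\av{a^\omega}_{0,t}\to\hat a$ almost surely, which also gives $\underline a\le\hat a\le\bar a$.
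\end{proof}

We use the comparison principle in its usual form: a subsolution and a supersolution of \eqref{b-eq} that are bounded on a strip $(s,s+T]\times\R$, and whose initial values (attained in $L^1_{\rm loc}$) are ordered, are ordered on the strip. It applies because $b$ is bounded on $[s,s+T]$.

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ be the heat kernel. Since $G_t(z+y)\le e^{-z^2/(4t)}G_t(y)$ for $y,z\ge0$, we have
\begin{equation}\label{tail-eq}
\int_z^\infty G_t(y)dy\le e^{-z^2/(4t)}\quad\forall\,z\ge0.
\end{equation}
For $\eta>0$ and $z\ge0$, let
$$
\Phi(\eta,z)=\frac1{1+(\eta^{-1}-1)e^{-z}}.
$$
This is the solution of $\Phi_z=\Phi(1-\Phi)$ with $\Phi(\eta,0)=\eta$. It moves monotonically from $\eta$ towards $1$ as $z$ increases.

\begin{lem}\label{comparison-lm}
Let $u(t,x)=u(t,x;u_0,b)$ and $B(t)=\int_0^tb(\tau)d\tau$.
\begin{itemize}
\item[(1)] For $t>0$, we have $u(t,\cdot)\le e^{B(t)}G_t*u_0$ and $u(t,\cdot)\le1+\|u_0\|_\infty e^{-B(t)}$.
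\item[(2)] Let $s\ge0$ and $0<\eta\le1$. If $u(s,\cdot)\ge\eta$ on an interval $I$, then
$$
u(s+T,\cdot)\ge\Phi\big(\eta,T\av{b}_{s,T}\big)\,G_T*\one_I\quad\text{on }\R,\quad\forall\,T>0.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) The two bounds solve $w_t-w_{xx}=bw$ and $w_t-w_{xx}=b(1-w)$, respectively, and start above $u_0$. They are supersolutions because $w(1-w)\le\min\{w,1-w\}$.

(2) For $t>s$, let $\rho(t)=\Phi(\eta,B(t)-B(s))$ and $w(t,\cdot)=\rho(t)\,G_{t-s}*\one_I$. Then $0\le w\le\rho$, and so
$$
w_t-w_{xx}=b(t)w(1-\rho)\le b(t)w(1-w).
$$
Thus $w$ is a subsolution, and its initial value is $\eta\one_I\le u(s,\cdot)$.
\end{proof}

From now on, all the initial functions in the spreading theorems are treated together. We call $u_0$ {\it admissible} if $u_0\in X_c^+\cup\tilde X_c^+\cup\{u_0^*\}$. We put $d(x)=|x|$ if $u_0\in X_c^+$, and $d(x)=x$ otherwise.

\begin{lem}\label{upper-lm}
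Let $m>0$, $c>2\sqrt m$, $\ep>0$, and let $u_0$ be admissible. There is $t_0$, independent of $b$, such that if $t\ge t_0$ and $\av{b}_{0,t}\le m$, then
$$
u(t,x;u_0,b)\le\ep\quad\text{whenever }d(x)\ge ct.
$$
\end{lem}

\begin{proof}
Choose $R>0$ such that $u_0(x)=0$ when $d(x)>R$. For $d(x)\ge ct\ge R$, Lemma \ref{comparison-lm}(1) and \eqref{tail-eq} give
$$
u(t,x;u_0,b)\le\|u_0\|_\infty\,e^{mt-(ct-R)^2/(4t)}.
$$
The right hand side tends to $0$ because $m<c^2/4$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lem}\label{lower-lm}
Let $m>0$ and $0<c<2\sqrt m$. There is an integer $N=N(c,m)$ with the following property. For every admissible $u_0$ and every $\ep>0$, there is $t_0$, independent of $b$, such that if $t=NT\ge t_0$ and
\begin{equation}\label{block-eq}
\av{b}_{kT,T}\ge m\quad\text{for }k=0,1,\dots,N-1,
\end{equation}
then
$$
|u(t,x;u_0,b)-1|\le\ep\quad\text{whenever }d(x)\le ct.
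$$
\end{lem}

\begin{proof}
Write $u(t,x)=u(t,x;u_0,b)$. Fix $v\in(c,2\sqrt m)$ and an integer $N\ge3$ with $(N-2)v>Nc$. Choose $\eta\in(0,1)$, $r>0$, and a closed interval $I_0$ of length at least $r$ on which $u_0\ge\eta$. If $u_0\notin X_c^+$, take $I_0$ to be a left half line. Let
$$
I_k=\{x\in\R\,|\ {\rm dist}(x,I_0)\le kvT\}.
$$

First, we compare the loss due to diffusion on one block with the gain due to growth. If $x\in I_{k+1}$, then $I_k$ contains an interval of length $r$ all of whose points are within $vT+r$ of $x$. Hence
\begin{equation}\label{kappa-eq}
1\ge G_T*\one_{I_k}\ge\kappa_T:=r\,G_T(vT+r)\quad\text{on }I_{k+1}.
\end{equation}
Since $v^2/4<m$, we have $\kappa_Te^{mT}\to\infty$, and therefore
$$
q_T:=\Phi(\eta\kappa_T,mT)\to1\quad\text{as }T\to\infty.
$$
Let $T$ be so large that $q_T\ge\eta$.

Next, we show by induction that
\begin{equation}\label{induction-eq}
u(kT,\cdot)\ge\eta\kappa_T\quad\text{on }I_k,\qquad k=1,\dots,N.
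\end{equation}
The case $k=1$ follows from Lemma \ref{comparison-lm}(2) and \eqref{kappa-eq}, because $\Phi(\eta,\cdot)\ge\eta$. If \eqref{induction-eq} holds for some $k\le N-1$, then Lemma \ref{comparison-lm}(2) and \eqref{block-eq} give
\begin{equation}\label{step-eq}
u((k+1)T,\cdot)\ge q_T\,G_T*\one_{I_k}.
\end{equation}
By \eqref{kappa-eq}, the right hand side is at least $\eta\kappa_T$ on $I_{k+1}$. This completes the induction.

Finally, since $(N-2)v>Nc$, the set $\{x\,|\,d(x)\le ct\}$ lies in $I_{N-2}$ when $T$ is large. For $x$ in this set, we have $[x-vT,x+vT]\subset I_{N-1}$. By \eqref{step-eq} with $k=N-1$, \eqref{tail-eq} and Lemma \ref{comparison-lm}(1),
$$
q_T\big(1-2e^{-v^2T/4}\big)\le u(t,x)\le1+\|u_0\|_\infty e^{-mt}.
$$
Both bounds tend to $1$ as $t\to\infty$. Neither they nor the conditions imposed on the size of $T$ depend on $b$.
\end{proof}

\section{Stability of the positive constant equilibrium}

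In this section, we compare with solutions that do not depend on $x$.

\begin{proof}[Proof of Theorem \ref{stability-tm}]
Let $A(t)=\int_0^ta(\theta_\tau\omega)d\tau$. For each $\eta>0$, the function $\Phi(\eta,A(t))$ solves \eqref{random-eq}. Hence
$$
\Phi(\eta_-,A(t))\le u(t,x;u_0,\omega)\le\Phi(\eta_+,A(t)).
$$
Since $\Phi(\eta,z)-1=\Phi(\eta,z)(1-\eta^{-1})e^{-z}$ and $\Phi(\eta_\pm,z)\le\eta_+$, we obtain \eqref{stability-eq}. This gives asymptotic stability when $A(\infty)=\infty$. When $A(\infty)<\infty$, the solution starting from any constant $\eta\in(0,1)$ tends to $\Phi(\eta,A(\infty))<1$, and so asymptotic stability fails.

If $\omega\in\Omega_0$ and $0<\tilde a<\underline a$, there is $T_0>0$ such that $\av{a^\omega}_{s,t}\ge\tilde a$ for all $s\in\R$ and $t\ge T_0$. Then $\int_s^{s+t}a(\theta_\tau\omega)d\tau\ge\tilde a(t-T_0)$ for all $t\ge0$. The last assertion follows with $M=1+M(u_0)e^{\tilde aT_0}$.
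\end{proof}

\section{Spreading speed intervals of random and nonautonomous equations}

In this section, we apply Lemmas \ref{upper-lm} and \ref{lower-lm} to the translates of the growth rate. Parts (1) and (2) of the following lemma are the spreading bounds, and parts (3) and (4) show that they are sharp.

\begin{lem}\label{interval-lm}
Assume {\bf (H2)}. Let $u_0$ be admissible, let $c>0$, and write $u^s(t,x)=u(t,x;u_0,\sigma_sb)$.
\begin{itemize}
\item[(1)] If $c^2/4>\bar b$, then $\sup_{s\in\R,\,d(x)\ge ct}u^s(t,x)\to0$ as $t\to\infty$.
\item[(2)] If $c^2/4<\underline b$, then $\sup_{s\in\R,\,d(x)\le ct}|u^s(t,x)-1|\to0$ as $t\to\infty$.
\item[(3)] If $c^2/4>\underline b$, then $u^{s_n}(t_n,ct_n)\to0$ for some $s_n\in\R$ and $t_n\to\infty$.
\item[(4)] If $c^2/4<\bar b$, then $u^{s_n}(t_n,ct_n)\to1$ for some $s_n\in\R$ and $t_n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
In each case, fix $m$ strictly between $c^2/4$ and the mean with which it is compared.

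(1) For large $t$, we have $\av{b}_{s,t}\le m$ for all $s$. Apply Lemma \ref{upper-lm} to $\sigma_sb$.

(2) For large $T$, we have $\av{b}_{s+kT,T}\ge m$ for all $s$ and $k$. Apply Lemma \ref{lower-lm} to $\sigma_sb$.

(3) Choose $s_n$ and $t_n\to\infty$ with $\av{b}_{s_n,t_n}\to\underline b$. Apply Lemma \ref{upper-lm} to $\sigma_{s_n}b$ at time $t_n$.

(4) Choose $s_n$ and $t_n\to\infty$ with $\av{b}_{s_n,t_n}\to\bar b$. Let $N=N(c,m)$ and $T_n=t_n/N$. The $N$ averages $\av{b}_{s_n+kT_n,T_n}$, $0\le k\le N-1$, have sum $N\av{b}_{s_n,t_n}$. Hence each of them is at least
$$
N\av{b}_{s_n,t_n}-(N-1)\sup_{s\in\R}\av{b}_{s,T_n}.
$$
The lower limit of this quantity is at least $N\bar b-(N-1)\bar b=\bar b>m$. Thus Lemma \ref{lower-lm} applies to $\sigma_{s_n}b$ at time $t_n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{compact-tm}, \ref{front-tm} and \ref{nonautonomous-tm}]
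Let $\omega\in\Omega_0$ and $b=a^\omega$. Then $\sigma_sb=a^{\theta_s\omega}$, $\underline b=\underline a$ and $\bar b=\bar a$. Apply Lemma \ref{interval-lm} with $u_0\in X_c^+$. By (1) and (4), $C_{\sup}(\omega)$ contains every $c>2\sqrt{\bar a}$ and no $c<2\sqrt{\bar a}$. By (2) and (3), $C_{\inf}(\omega)$ contains every positive $c<2\sqrt{\underline a}$ and no $c>2\sqrt{\underline a}$. This proves Theorem \ref{compact-tm}. Taking $u_0\in\tilde X_c^+$ instead proves Theorem \ref{front-tm}. Theorem \ref{nonautonomous-tm} consists of (1) and (2) for $u_0\in X_c^+$.
\end{proof}

\begin{rk}\label{no-H1-rk}
With the conventions $\sup\emptyset=0$ and $\inf\emptyset=\infty$, Theorems \ref{compact-tm} and \ref{front-tm} hold without {\bf (H1)}. Indeed, the only use of {\bf (H2)} above was that $\bar b<\infty$ in (4). Suppose that $\bar b=\infty$, so that $\sup_s\av{b}_{s,1}=\infty$. Fix $t>1$ and $x\in\R$. By Lemma \ref{comparison-lm}(2), $u^s(t-1,\cdot)$ has a positive lower bound on $[x-1,x+1]$ that does not depend on $s$. A second application, on the time interval $[t-1,t]$, gives $\sup_su^s(t,x)\ge\int_{-1}^1G_1(y)dy$. Hence the conclusion of (1) fails for every $c$, and the upper spreading speed is infinite.
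\end{rk}

\section{Take-over property}

In this section, we apply the same two lemmas to a single sample path.

\begin{proof}[Proof of Theorem \ref{take-over-tm}]
Let $b=a^\omega$ and $B(t)=\int_0^tb(\tau)d\tau$, so that $B(t)/t\to\hat a\in(0,\infty)$.

We first prove (ii). It suffices to consider $0<h<2\sqrt{\hat a}$. The first limit follows from Lemma \ref{upper-lm} with $c=2\sqrt{\hat a}+h$ and any $m\in(\hat a,c^2/4)$. For the second, let $c=2\sqrt{\hat a}-h$, $m\in(c^2/4,\hat a)$ and $N=N(c,m)$. For each $k=0,\dots,N-1$,
$$
\av{b}_{kT,T}=\frac{B((k+1)T)-B(kT)}{T}\to(k+1)\hat a-k\hat a=\hat a>m\quad\text{as }T\to\infty.
$$
Thus \eqref{block-eq} holds for all large $T$, and Lemma \ref{lower-lm} gives the second limit.

We now prove (i). By Lemma \ref{comparison-lm},
$$
G_t*u_0^*\le u(t,\cdot;u_0^*,\omega)\le e^{B(t)}G_t*u_0^*,
$$
so the continuous function $u(t,\cdot;u_0^*,\omega)$ takes the value $\frac12$ for each $t>0$. Given $h>0$, part (ii) shows that for large $t$ every point where it does so lies between $(2\sqrt{\hat a}-h)t$ and $(2\sqrt{\hat a}+h)t$. Since $h$ is arbitrary, (i) follows.
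\end{proof}

\begin{rk}
This proof uses only the convergence of $B(t)/t$. Theorem \ref{take-over-tm} therefore also holds for \eqref{b-eq} whenever $\av{b}_{0,t}$ has a finite positive limit, with that limit in place of $\hat a$.
\end{rk}

\end{document}
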